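\documentclass[12pt]{article}
\usepackage[english]{babel}
\usepackage{amssymb,amsmath}
\usepackage{hyperref}

\parskip\medskipamount
\newtheorem{theorem}{Theorem}[section]
\newtheorem{remark}[theorem]{Remark}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{cor}[theorem]{Corollary}
\newcommand{\proof}{\emph{Proof.~}}
\def\qed{{\hfill\hphantom{.}\nobreak\hfill$\Box$}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\cA}{\mathcal{A}}
\DeclareMathOperator{\gr}{gr}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\supp}{supp}
\numberwithin{equation}{section}

\begin{document}
\title{Metrically complete Bruhat-Tits buildings in residue characteristic 2}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Martin, Schillewaert, Steinke and Struyve related metrical completeness of a Bruhat-Tits building to spherical completeness of its division algebra, with exceptions in residue characteristic 2. We remove these exceptions for finite-dimensional parameters. We show that they cannot be removed for arbitrary skew fields with involution, and determine exactly for which commutative residue fields and value groups they can.
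\end{abstract}

\section{Introduction}

A Bruhat-Tits building $X$ of dimension at least two is described by a valued alternative division algebra $A$ together with further parameters, such as an involution or a quadratic form (\cite{Tit:86}, \cite{Wei:09}). When the valuation is not discrete, $X$ may fail to be complete as a metric space. Bruhat and Tits (\cite[Prop.~7.5.4]{Bru-Tit:72}) expressed completeness in terms of the root groups, and Struyve (\cite{Str:11}) extended their criterion to all Euclidean buildings.

Martin, Schillewaert, Steinke and Struyve (\cite[Thms.~3.1 and 3.2]{MSSS}) went through the classification and proved in many cases that $X$ is complete if and only if $A$ is spherically complete. Their theorems leave two gaps, both in residue characteristic 2. The implication from $X$ to $A$ is missing for the quadrangles of indifferent type and of types $\mathsf{E}_6$, $\mathsf{E}_7$, $\mathsf{E}_8$ and $\mathsf{F}_4$. The implication from $A$ to $X$ is missing for the unitary buildings, that is, those of involutory or pseudo-quadratic form type. Whether the restriction on the residue characteristic is needed is left open there. We obtain the following answer.

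\bigskip
{\em Completeness of $X$ implies spherical completeness of $A$ for every type except the indifferent one, where this is false in general. For finite-dimensional parameters the two properties are equivalent, in every type and every residue characteristic.

For unitary buildings with finite-dimensional anisotropic part, the equivalence holds for all skew fields with a given commutative residue field $k$ and value group $\Gamma$ if and only if $k$ has characteristic different from 2, or $\Gamma$ is discrete, or both $[k:k^2]$ and $[\Gamma:2\Gamma]$ are finite.}
\bigskip

Section~\ref{section:results} contains the exact statements (Theorems~\ref{thm:forwards}, \ref{thm:converse} and~\ref{thm:sharp}), together with a version for semisimple groups that includes dimension one (Theorem~\ref{thm:alg}).

We use three tools. The first is to pass to quotients of root groups, where \cite{MSSS} passes to subgroups. The underlying facts are classical for Banach spaces (\cite[Ch.~4]{Roo:78}). They show in particular that the fixed field of a valuation-preserving involution of a spherically complete field is spherically complete. This answers a question in \cite{MSSS}, although that answer can also be deduced from a result of Couchot (\cite[Prop.~1.4]{Cou:10}). The second tool is a finiteness condition on the graded ring of a skew field with involution, which we exploit through an approximation argument of Kuhlmann (\cite{Kuh:11}). The third is a construction of spherically complete skew fields whose symmetric elements do not form a spherically complete set.

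\section{Tools to study spherical completeness}

All valuations on skew fields are real-valued and non-trivial. They are denoted by $\nu$, and the value group by $\Gamma$.

\subsection{Root groups as valued groups}

A \emph{valued group} is a group $U$ with a map $\omega:U\to\R\cup\{\infty\}$ such that $U_{\geq r}:=\{x\mid\omega(x)\geq r\}$ is a subgroup for every $r$, and only the identity has value $\infty$. It carries the ultrametric $2^{-\omega(x^{-1}y)}$. By a \emph{ball} we mean a coset $xU_{\geq r}$ with $r\in\R$. The group is \emph{spherically complete} (property (MC$'$) of \cite{MSSS}) if every nested sequence of balls $x_nU_{\geq r_n}$ has a common point. It suffices to test this for strictly increasing $r_n$. Completeness is the same condition restricted to $r_n\to\infty$. Neither property changes if $\omega$ is shifted by a constant or multiplied by a positive one.

The root groups of a valued root datum are valued groups, and one has the following criterion (\cite[Prop.~7.5.4]{Bru-Tit:72}, see also \cite[\S2.1]{MSSS}).

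\begin{theorem}\label{thm:BT}
The building of a valued root datum is metrically complete if and only if, in each root group $U$, every nested sequence of balls $x_nU_{\geq r_n}$ with $(r_n)$ bounded above has a common point. If the root groups are complete, this means that all of them are spherically complete.
\end{theorem}

\subsection{Quotients and spherical completeness}

If $N$ is a closed normal subgroup of a valued group $U$, then $U/N$ is a valued group for $\bar\omega(xN):=\sup_{y\in xN}\omega(y)$.

\begin{lemma}\label{lem:quot}
Let $N$ be a closed normal subgroup of a valued group $U$.
\begin{enumerate}
\item If $U$ is spherically complete, then so is $U/N$.
\item If $N$ and $U/N$ are spherically complete, then so is $U$.
\end{enumerate}
Both statements also hold for completeness.
\end{lemma}
\proof
Let $r_0<r_1<\cdots$. For the statements on completeness assume also $r_n\to\infty$.

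1. Let $\bar x_n(U/N)_{\geq r_n}$ ($n\geq1$) be nested balls. As $r_{n-1}<r_n$, we can successively choose lifts $x_n$ of $\bar x_n$ with $\omega(x_n^{-1}x_{n+1})\geq r_{n-1}$. The balls $x_nU_{\geq r_{n-1}}$ are nested, so they have a common point $x$. Since $x\in x_{n+1}U_{\geq r_n}$, its image lies in the $n$th given ball for every $n$.

2. Let $B_n=x_nU_{\geq r_n}$ be nested balls. There is an $x\in U$ with $\bar\omega(x_n^{-1}xN)\geq r_n$ for all $n$. As $r_{n+1}>r_n$, the coset $xN$ meets $x_{n+1}U_{\geq r_n}=B_n$. So the sets $x^{-1}B_n\cap N$ are nested balls of $N$. If $y$ is a common point, then $xy$ lies in every $B_n$.
\qed

A \emph{normed space} over a valued skew field $K$ is a right vector space $V$ which is a valued group and satisfies $\omega(vl)=\omega(v)+m\nu(l)$ for a fixed $m>0$. Its quotients by closed subspaces are again normed spaces.

\begin{lemma}\label{lem:normed}
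Let $V$ be a normed space over $K$.
\begin{enumerate}
\item If $V$ is finite-dimensional and $K$ is complete or spherically complete, then $V$ has the same property.
\item If $V$ is spherically complete and has a closed hyperplane, then $K$ is spherically complete. Such a hyperplane exists if $K$ is complete and $0<\dim V<\infty$.
\end{enumerate}
\end{lemma}
\proof
A 1-dimensional normed space has the same balls as $K$. Complete subspaces are closed, so the first part follows by induction from Lemma~\ref{lem:quot}(2). For the second part apply Lemma~\ref{lem:quot}(1) to the hyperplane. Its last sentence follows from the first part.
\qed

\begin{cor}\label{cor:quad}
Let $q$ be an anisotropic quadratic form on a vector space $V$ over a valued field $K$, with polar form $f$, and suppose that $\omega=\nu\circ q$ makes $V$ a normed space. Then the radical of $f$ is closed. If $f\neq0$ and $V$ is spherically complete, then so is $K$.
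\end{cor}
\proof
Fix $v\neq0$. If $\omega(u)\geq\omega(v)$, then $f(u,v)=q(u+v)-q(u)-q(v)$ has value at least $\omega(v)$. So the linear form $f(\cdot,v)$ is bounded on a ball around $0$, hence continuous, and its kernel is closed. The radical is the intersection of these kernels, and if $f\neq0$ then one of them is a hyperplane.
\qed

For abelian groups the next lemma is a case of \cite[Thm.~12]{Kuh:11}. We need it for a non-abelian group and include the proof.

\begin{lemma}\label{lem:approx}
Let $\Phi:H\to U$ be a homomorphism of valued groups with $\omega(\Phi(h))\geq\omega(h)$ for all $h$. Suppose that for each $u\neq1$ in $U$ there is a $g\in H$ with $\omega(g)\geq\omega(u)$ and $\omega(\Phi(g)^{-1}u)>\omega(u)$. If $H$ is spherically complete, then so is $U$.
\end{lemma}
\proof
We show that $\Phi(H_{\geq r})=U_{\geq r}$ for all $r$. Then $U$ is the valued group $H/\ker\Phi$, and Lemma~\ref{lem:quot}(1) applies.

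Suppose that $u\neq1$ is not in $\Phi(H_{\geq\omega(u)})$. For $h\in H_{\geq\omega(u)}$ put $r(h)=\omega(\Phi(h)^{-1}u)\in\R$ and $B(h)=hH_{\geq r(h)}$. If $h'\in B(h)$, then $r(h')\geq r(h)$ and $B(h')\subseteq B(h)$. Starting from $h_1=1$, choose $h_{n+1}\in B(h_n)$ such that $2^{-r(h_{n+1})}$ is within $1/n$ of the infimum of $2^{-r}$ on $B(h_n)$. Let $h$ lie in all the balls $B(h_n)$. For $h'\in B(h)$ and all $n$ we have
$$2^{-r(h)}\leq2^{-r(h_{n+1})}\leq2^{-r(h')}+1/n,$$
so $r(h')\leq r(h)$. But the hypothesis, applied to $\Phi(h)^{-1}u$, gives $g\in H_{\geq r(h)}$ with $r(hg)>r(h)$. This is a contradiction.
\qed

\subsection{Involutions and spherical completeness}\label{section:inv}

Let $\sigma$ be a valuation-preserving involution of a valued skew field $K$. We write $K_\sigma=\{a+a^\sigma\mid a\in K\}$ for the group of traces, and $Z_0$ for the field of central elements fixed by $\sigma$.

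The involution acts on the graded ring $\gr K=\bigoplus_{\gamma\in\Gamma}K_{\geq\gamma}/K_{>\gamma}$. Let $M(K,\sigma)$ be the group of symmetric elements of $\gr K$ modulo the traces of $\gr K$. For symmetric $s$ the element $a^\sigma sb+b^\sigma sa$ is a trace, so $s\cdot a:=a^\sigma sa$ makes $M(K,\sigma)$ a right $\gr K$-module. It is graded, a scalar of degree $\gamma$ raising degrees by $2\gamma$. Non-zero homogeneous elements of $\gr K$ are invertible. Hence, as for vector spaces, a graded submodule of a finitely generated graded module has a finite homogeneous basis.

We call $(K,\sigma)$ \emph{moderate} if at least one of the following holds:
\begin{itemize}
\item[(a)] $K$ is finite-dimensional over its center;
\item[(b)] $\Gamma$ is discrete;
\item[(c)] $M(K,\sigma)$ is finitely generated.
\end{itemize}

\begin{lemma}\label{lem:moderate}
Let $\bar K$ be the residue skew field of $K$ and $k$ its center. Condition (c) holds if $k$ has characteristic different from 2. It also holds if $k$ has characteristic 2 and both $[\bar K:k^2]$ and $[\Gamma:2\Gamma]$ are finite.
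\end{lemma}
\proof
In the first case each symmetric $s\in\gr K$ is the trace of $s/2$. In the second case, the homogeneous scalars permute transitively the components of $M(K,\sigma)$ whose degrees lie in one coset of $2\Gamma$. So it suffices to show that each component lies in a finitely generated submodule.

Let $s\neq0$ be symmetric of degree $\gamma$. Then $a\mapsto s^{-1}a^\sigma s$ is an involution of $\bar K$. Let $k_1$ be its fixed field in $k$, so that $[k:k_1]\leq2$. For $a\in k_1$ and $b\in\bar K$ we have $a^\sigma(sb)a=sba^2$. Thus the symmetric elements of degree $\gamma$ form a subspace of the finite-dimensional $k_1^2$-space $s\bar K$, and the submodule generated by a basis of this subspace contains the component of degree $\gamma$.
\qed

\begin{prop}\label{prop:traces}
If $K$ is spherically complete and $(K,\sigma)$ is moderate, then the closure $T$ of $K_\sigma$ in $K$ is spherically complete. In case (a), every $Z_0$-subspace of $K$ is spherically complete.
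\end{prop}
\proof
(a) The field $Z_0$ is closed in $K$, hence complete, and $[K:Z_0]$ is finite. By Lemma~\ref{lem:normed}(2) it is spherically complete. By Lemma~\ref{lem:normed}(1) so is every $Z_0$-subspace of $K$, and in particular $K_\sigma=T$.

(b) For a discrete valuation, the complete group $T$ is spherically complete.

(c) We have $a^\sigma Ta\subseteq T$ for all $a\in K$. So the leading terms of the elements of $T$ span a graded submodule of $M(K,\sigma)$. Choose non-zero $s_1,\dots,s_n\in T$ whose leading terms generate it. For $b,b'\in K^n$ put $\beta(b,b')=\sum_ib_i^\sigma s_ib_i'$. Let $H$ be the set $K^n\times K$ with
\begin{align*}
(b,c)(b',c')&=(b+b',\,c+c'-\beta(b,b')),\\
\omega(b,c)&=\min\{\nu(s_1)+2\nu(b_1),\dots,\nu(s_n)+2\nu(b_n),\nu(c)\}.
\end{align*}
As $\beta$ is biadditive, $H$ is a group. It is a valued group, because $\nu(\beta(b,b'))\geq r$ whenever $(b,c)$ and $(b',c')$ have value at least $r$. The central subgroup $0\times K$ is spherically complete, and the quotient by it is an $n$-dimensional normed space over $K$. So $H$ is spherically complete by Lemmas~\ref{lem:quot} and~\ref{lem:normed}.

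Since $\beta(b,b')^\sigma=\beta(b',b)$, the map
$$\Phi:H\to T,\qquad(b,c)\mapsto\beta(b,b)+c+c^\sigma$$
is a homomorphism, and it does not decrease values. Let $0\neq s\in T$. Express the leading term of $s$, modulo a trace, as a combination of the leading terms of the $s_i$ with homogeneous coefficients. Lifting this expression gives $(b,c)\in H$ with $\omega(b,c)\geq\nu(s)$ and $\nu(s-\Phi(b,c))>\nu(s)$. Now apply Lemma~\ref{lem:approx}.
\qed

\subsection{A construction in residue characteristic 2}\label{section:constr}

The aim of this section is to show that Proposition~\ref{prop:traces} can fail for pairs that are not moderate.

\begin{prop}\label{prop:example}
Let $k$ be a field of characteristic 2 and $\Gamma$ a dense subgroup of $\R$, such that $[k:k^2]$ or $[\Gamma:2\Gamma]$ is infinite. Both in characteristic 0 and in characteristic 2 there is a spherically complete skew field $K$, with residue field $k$ and value group $\Gamma$, and a valuation-preserving involution $\sigma$ of $K$ with the following properties.
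\begin{enumerate}
\item $K_\sigma$ is the set of all fixed elements of $\sigma$. In particular it is complete.
\item $K_\sigma$ is not spherically complete.
\item There is a $\xi\neq0$ in $K$ with $\nu(\xi+s)\leq\nu(\xi)$ for all $s\in K_\sigma$.
\end{enumerate}
\end{prop}

We deform a ring of Hahn series by the rule for composing differential operators; $\sigma$ will be a variant of the formal adjoint. Deformation by commuting derivations goes back to Gerstenhaber (\cite{Ger:68}), and the passage to mixed characteristic is modelled on Poonen's $p$-adic Mal'cev-Neumann fields (\cite{Poo:93}).

Let $R$ be a Cohen ring of $k$, that is, a complete discrete valuation ring of characteristic 0 with $R/2R=k$. The group ring $R[\Gamma]=\bigoplus_\gamma Rt^\gamma$ is graded by $\Gamma$.

\begin{lemma}\label{lem:coord}
There are a dense subgroup $\Delta\subseteq\Gamma$, homogeneous units $x_i$ of $R[\Gamma]$ and commuting degree-preserving derivations $\partial_i$ of $R[\Gamma]$ (for integers $i\geq-1$), and a degree-preserving automorphism $\iota$ with $\iota^2=1$, such that:
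\begin{itemize}
\item $\partial_ix_i=x_i$, $\partial_ix_j=0$ for $j\neq i$, and $\partial_it^\gamma=0$ for $\gamma\in\Delta$;
\item the operators $\binom{\partial_i}{j}=\partial_i(\partial_i-1)\cdots(\partial_i-j+1)/j!$ preserve $R[\Gamma]$;
\item $\iota$ is the identity modulo 2, commutes with every $\partial_i$, changes the signs of $x_{-1}$ and $x_0$, and fixes the other $x_i$ and the $t^\gamma$ with $\gamma\in\Delta$.
\end{itemize}
\end{lemma}
\proof
Suppose first that $[\Gamma:2\Gamma]$ is infinite. Lift a basis of $\Gamma/2\Gamma$ to a family $(\gamma_b)$ in $\Gamma$ whose index set contains the integers $i\geq-3$. As $\Gamma$ is torsion-free, this family gives a basis of $\Gamma/2^j\Gamma$ over $\Z/2^j\Z$ for every $j$. The coordinates define homomorphisms $\chi_b:\Gamma\to\Z_2\subseteq R$. Take $\Delta=\Z\gamma_{-3}+\Z\gamma_{-2}$, which has rank two and so is dense, and
$$x_i=t^{\gamma_i},\qquad\partial_i(rt^\gamma)=\chi_i(\gamma)rt^\gamma,\qquad\iota(rt^\gamma)=(-1)^{\chi_{-1}(\gamma)+\chi_0(\gamma)}rt^\gamma.$$

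Suppose now that $[k:k^2]$ is infinite. We take $\Delta=\Gamma$ and let the operators act on coefficients. Let $(x_b)$ be a lift to $R$ of a 2-basis of $k$, whose index set contains the integers $i\geq-1$. We use Cohen's theorem in the following form (\cite[Ch.~IX, \S2]{Bou:83}): if $C$ is a complete Noetherian local ring with residue field $k$ and $(c_b)$ lifts the same 2-basis to $C$, then there is a unique homomorphism $R\to C$ that induces the identity on $k$ and sends each $x_b$ to $c_b$.

With $C=R$ this gives the automorphism $\iota$ that changes the signs of $x_{-1},x_0$ and fixes the other $x_b$. With $C=R[[s]]$ it gives a homomorphism $\theta_i=\sum_j\theta_{ij}s^j$ that sends $x_i$ to $(1+s)x_i$ and fixes the other $x_b$. By uniqueness $\theta_{i0}$ is the identity, so $\partial_i:=\theta_{i1}$ is a derivation.

Let $d$ be a derivation from $R$ to a module $E$ with $\bigcap_j2^jE=0$. If $d$ kills all $x_b$, then $d=0$. Indeed, modulo $2R$ every element of $R$ is a sum of monomials in the $x_b$ multiplied by squares, so $d(R)\subseteq2^jE$ implies $d(R)\subseteq2^{j+1}E$. This shows that $[\partial_i,\partial_j]=0$, that $\iota\partial_i\iota=\partial_i$, and that $(1+s)\frac{d}{ds}\circ\theta_i=\theta_i\circ\partial_i$. The last equation reads $(j+1)\theta_{i,j+1}=\theta_{ij}(\partial_i-j)$, whence $\binom{\partial_i}{j}=\theta_{ij}$.
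\qed

\paragraph{The parameters.}
Let $\cA=R((t^\Gamma))$ be the commutative ring of series $f=\sum_\gamma f_\gamma$, with $f_\gamma\in Rt^\gamma$, whose support is well-ordered. Let $\ord f$ be the least element of the support. The operators of Lemma~\ref{lem:coord} act termwise on $\cA$. Put
$$u=x_{-1},\qquad y=x_0,\qquad D'=u^{-1}\partial_{-1},\qquad D=y^{-1}\partial_0.$$
From now on the indices $m$ and $n$ are positive. The derivations $D$, $D'$, $\partial_n$ commute with each other, and $D$ and $D'$ anticommute with $\iota$. The operators $D^j/j!=y^{-j}\binom{\partial_0}{j}$ preserve $\cA$, and so do the $(D')^j/j!$.

As $\Delta$ is dense, we can choose $e\in\Delta$ and monomials $\lambda_n,\pi\in t^\Delta$ such that $g_n:=\ord(\lambda_ny^{-1})$ and $c:=\ord(\pi u^{-1})$ satisfy
$$3<g_1<g_2<\cdots,\qquad g_n\to4,\qquad4<c<5,\qquad e>6.$$
Multiplying $x_n$ by an element of $t^\Delta$ does not affect Lemma~\ref{lem:coord}. In this way we bring $h_n:=\ord(ux_n)$ so close to $(g_n-4)/2$ that
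\begin{equation}\label{eq:h}
-1<h_1<h_2<\cdots,\qquad h_n\to0,\qquad h_n-g_n\text{ is strictly decreasing.}
\end{equation}
In particular $h_n+c-g_n>c-4>0$.

\paragraph{The product and the involution.}
The orders of the $\lambda_n$ increase, so $\delta:=\sum_n\lambda_n\partial_n$ is a well-defined derivation of $\cA$: the support of $\delta f$ is well-ordered and each degree receives finitely many contributions. It commutes with $D$, $D'$ and $\iota$. Put $P=D\delta-\pi D'$ and define
$$f\star f'=\sum_{j\geq0}\frac{D^jf}{j!}\,\delta^jf',\qquad f^\sigma=\exp(P)\,\iota f.$$
The $j$th term of $f\star f'$ has order at least $\ord f+\ord f'+jg_1$. By the binomial theorem $P^j/j!$ preserves $\cA$, and it raises orders by at least $jg_1$. So both series converge in $\cA$.

The product $\star$ is associative, since by the Leibniz rule both $(f\star f')\star f''$ and $f\star(f'\star f'')$ equal
$$\sum_{i,j,l\geq0}\frac{(D^{i+j}f)\,(D^l\delta^if')\,(\delta^{j+l}f'')}{i!\,j!\,l!}.$$
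From $\iota P=-P\iota$ we get $\sigma^2=1$. Write $\mu$ for the commutative product, so that $\star=\mu\circ\exp(D\otimes\delta)$. The Leibniz rule gives
$$P\circ\mu=\mu\circ(P\otimes1+1\otimes P+D\otimes\delta+\delta\otimes D),$$
where the four summands commute. Therefore
\begin{align*}
(f\star f')^\sigma&=\exp(P)\,\mu\,\exp(-D\otimes\delta)(\iota f\otimes\iota f')\\
&=\mu\,\exp(\delta\otimes D)(f^\sigma\otimes f'^{\,\sigma})=f'^{\,\sigma}\star f^\sigma.
\end{align*}
So $\sigma$ is an involution of $(\cA,\star)$, and it preserves orders. Juxtaposition in $\cA$ still denotes the commutative product. If $Df=\delta f=0$, then $f\star f'=f'\star f=ff'$ for all $f'$. This applies to $u$ and to the elements of $t^\Delta$. The latter are fixed by $\sigma$, and
\begin{equation}\label{eq:sigma}
u^\sigma=\pi-u,\qquad x_n^\sigma=x_n,\qquad(x_ny)^\sigma=-x_ny-\lambda_nx_n.
\end{equation}

\paragraph{The skew field.}
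Let $\varepsilon\in\{0,1\}$ and $\rho=2-\varepsilon t^e$. This element is central and symmetric, so $K:=(\cA,\star)/\rho\cA$ is a ring with involution. Call a series \emph{primitive} if its leading coefficient is a unit of $R$.

\begin{lemma}\label{lem:field}
Every non-zero $a\in K$ has a primitive lift, and the order $\nu(a)$ of such a lift is the largest order of any lift of $a$. With this valuation $K$ is a spherically complete skew field with residue field $k$ and value group $\Gamma$. Its characteristic is 2 if $\varepsilon=0$, and $\nu(2)=e$ if $\varepsilon=1$.
\end{lemma}
\proof
Fix representatives for $k$ in $R$, including $0$, and call a series \emph{reduced} if all its coefficients are representatives. Every $f\in\cA$ can be written as $f'+\rho w$ with $f'$ reduced. To see this, solve
$$f_\gamma+\varepsilon t^ew_{\gamma-e}=f'_\gamma+2w_\gamma$$
by induction over the well-ordered set $\supp f+\{0,e,2e,\dots\}$, putting $f'_\gamma=w_\gamma=0$ elsewhere. Non-zero reduced series are primitive.

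No element of $\rho\cA$ is primitive. Hence no lift of $a$ has larger order than a primitive one, and two primitive lifts have the same leading term modulo 2. The leading term of a $\star$-product is the product of the leading terms. So $\nu$ is a valuation on the ring $K$, and $\gr K=k[\Gamma]$.

If $f$ is primitive with leading term $f_\gamma$, then $f_\gamma^{-1}\star f=1-w$ with $\ord w>0$. The geometric series for $\star$ inverts $1-w$. So every non-zero element of $K$ has a left inverse, and $K$ is a skew field. The difference of two distinct reduced series is primitive. Hence reducing their coefficients modulo 2 gives an isometry from $K$ onto the Hahn field $k((t^\Gamma))$, which is spherically complete. Finally, $2=\varepsilon t^e$ in $K$.
\qed

\emph{Proof of Proposition~\ref{prop:example}.}
By Lemma~\ref{lem:field}, $\sigma$ preserves $\nu$.

1. If $s^\sigma=s$, then $s$ is the trace of $\pi^{-1}us$ by~\eqref{eq:sigma}.

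2. Consider the images in $K$ of
$$z_n=ux_n+\lambda_n^{-1}(2u-\pi)x_ny.$$
They are symmetric, because by~\eqref{eq:sigma}
$$z_n^\sigma=(\pi-u)x_n+\lambda_n^{-1}(2u-\pi)(x_ny+\lambda_nx_n)=z_n.$$
As $\nu(2)\geq e>c$, the second summand of $z_n$ has value $h_n+c-g_n>0$. So $\nu(z_n)=h_n$, and the conditions
$$\nu(s-z_1-\cdots-z_{n-1})\geq h_n$$
define nested balls in $K_\sigma$. Suppose that $s\in K_\sigma$ lies in all of them.

Let $p=\sum_nux_n\in\cA$. The difference between $s$ and the image of $p$ has value at least $h_n$ for all $n$, hence at least $0$. So $s$ has a lift $f=p+w$ with $\ord w\geq0$. We have $f^\sigma-f=\rho v$ for some $v\in\cA$, and $\ord v=\ord(f^\sigma-f)\geq h_1>-1$.

We compute modulo $2\cA$ and modulo series of order at least $c$. Then $\rho v$ vanishes, since $\ord(t^ev)>5$. The automorphism $\iota$ acts trivially, and for $j\geq2$ the series $P^jf/j!$ vanishes, having order greater than $-1+2g_1>5$. It follows that $Pf\equiv0$. Now $Dp=0$ and $\ord(\pi D'w)\geq c$, so
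$$\sum_n\pi x_n=\pi D'p\equiv D\delta w.$$
Fix $n$ and compare the terms of degree $h_n+c<c$. This gives
\begin{equation}\label{eq:key}
\pi x_n\equiv\sum_{m\in I}\partial_m\bigl(\lambda_mDw_{h_n+c-g_m}\bigr)\pmod{2R[\Gamma]},
\end{equation}
where $I=\{m\mid h_n+c-g_m\in\supp w\}$. The set $I$ is finite because $g_m$ increases and $\supp w$ is well-ordered.

Suppose that $n\notin I$. The operator $\prod_{m\in I}(1-\partial_m)$ then fixes the unit $\pi x_n$. It sends the right-hand side of~\eqref{eq:key} into $2R[\Gamma]$, since $(1-\partial_m)\partial_m=-2\binom{\partial_m}{2}$. This is impossible. Hence $h_n+c-g_n\in\supp w$ for every $n$. By~\eqref{eq:h} this is an infinite strictly decreasing sequence in a well-ordered set, a contradiction.

3. As $\iota$ is the identity modulo 2 and $\nu(2)>g_1$, we have $\nu(a-a^\sigma)\geq\nu(a)+g_1$ for all $a\in K$. Let $\xi$ be the image of $x_1y$. By~\eqref{eq:sigma}, $\xi-\xi^\sigma=2\xi+\lambda_1x_1$ has value $\nu(\xi)+g_1$. Taking $a=\xi+s$ with $s\in K_\sigma$ gives $\nu(\xi+s)\leq\nu(\xi)$.
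\qed

\section{Results}\label{section:results}

We keep the setting of \cite[\S3]{MSSS}. Let $X$ be a Bruhat-Tits building of dimension at least 2. We use its complete building at infinity, so that the root groups are complete. Let $Y$ be a highest label residue of this spherical building, that is, a rank 2 residue belonging to an edge of the Coxeter diagram with maximal label. It is a Moufang polygon in which every type of root group of $X$ occurs. We use the notation of \cite[\S16]{Tit-Wei:02} for the polygons, and refer to \cite[\S3]{MSSS} and \cite[\S\S19--25]{Wei:09} for the valuations of their root groups.

Let $A$ be the alternative division algebra associated to $Y$. It is $F$ for the hexagons and $K$ for the quadrangles and octagons, with one exception: for $\mathcal{Q_D}(K,K_0,L_0)$, where $K$ is only generated by a root group, we let $A$ be the completion of $K$. For $\mathcal{Q_F}(K,L_0,q)$ we denote by $F$ the field between $K^2$ and $K$ determined by the radical of the polar form of $q$.

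\begin{theorem}\label{thm:forwards}
Suppose that $X$ is metrically complete.
\begin{enumerate}
\item If $Y$ is not of indifferent type, then $A$ is spherically complete. If $Y=\mathcal{Q_F}(K,L_0,q)$, then so is $F$.
\item If $Y=\mathcal{Q_D}(K,K_0,L_0)$ and $L_0$ is finite-dimensional over $K^2$, then $A$ is spherically complete. Without this assumption it can happen that neither $K$ nor the field generated by $L_0$ has a spherically complete completion.
\end{enumerate}
\end{theorem}

For the converse we regard $\mathcal{Q_I}(K,K_0,\sigma)$ as $\mathcal{Q_P}(K,K_0,\sigma,L_0,q)$ with $L_0=0$. The root groups are then $K$ and an extension $S$ of $L_0$ by $K_0$. The \emph{anisotropic part} $W$ is the quotient of $S$ by the closure of $K_\sigma$. We check below that $W$ is a normed space over $K$ of dimension at most $\dim L_0+\dim K_0/K_\sigma$. The second summand is zero unless $K$ has characteristic 2 and $\sigma$ fixes the center pointwise. The usual parameters of algebraic groups satisfy the following condition, with $Z_0$ as in Section~\ref{section:inv}.
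\begin{itemize}
\item[($*$)] $[K:Z_0]$ and $\dim L_0$ are finite, and $K_0$ is a $Z_0$-subspace of $K$.
\end{itemize}

\begin{theorem}\label{thm:converse}
Suppose that $A$ is spherically complete and that $Y$ is as in the first column of the table. Then $X$ is metrically complete if and only if the spaces in the second column are spherically complete. They are so under the assumption in the third column.
\begin{center}
\begin{tabular}{c|c|c}
polygon & spaces & sufficient assumption\\\hline
$\mathcal{T}$, $\mathcal{Q_E}$, $\mathcal{O}$ & none & none\\
$\mathcal{Q_I}$, $\mathcal{Q_P}$ with $(K,\sigma)$ moderate & $W$ & $\dim W<\infty$, or $(*)$\\
$\mathcal{Q_F}(K,L_0,q)$ & $F$ & $[K:F]$ or $[F:K^2]$ finite\\
$\mathcal{Q_Q}(K,L_0,q)$ & $L_0$ & $\dim L_0<\infty$\\
$\mathcal{Q_D}(K,K_0,L_0)$ & $K_0$, $L_0$ & $[K:K^2]$ finite\\
$\mathcal{H}(J,F,\#)$ & $J$ & $\dim J<\infty$
\end{tabular}
\end{center}
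\end{theorem}

The second and third rows are new; the others are taken from \cite{MSSS}. By Lemma~\ref{lem:moderate}, the second row contains the unitary cases treated there. The two theorems combine as follows.

\begin{cor}
If $Y$ satisfies the assumptions in the first and third columns of a row of the table, then $X$ is metrically complete if and only if $A$ is spherically complete, whatever the residue characteristic.
\end{cor}

The next theorem gives the optimal replacement for the assumption that the residue characteristic is not 2.

\begin{theorem}\label{thm:sharp}
For a commutative field $k$ and a non-zero subgroup $\Gamma\subseteq\R$ the following are equivalent.
\begin{enumerate}
\item $X$ is metrically complete whenever $Y$ is of type $\mathcal{Q_I}$ or $\mathcal{Q_P}$, the skew field $K$ is spherically complete with residue field $k$ and value group $\Gamma$, and $W$ is finite-dimensional.
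\item The characteristic of $k$ is not 2, or $\Gamma$ is discrete, or $[k:k^2]$ and $[\Gamma:2\Gamma]$ are both finite.
\end{enumerate}
If the second condition fails, there are counterexamples to the first in every dimension at least 2, with $K$ of characteristic 0 as well as 2, and of type $\mathcal{Q_I}$ with $W=0$ as well as of type $\mathcal{Q_P}$ with $\dim W=\dim L_0=1$.
\end{theorem}

For non-commutative residue skew fields we only have the sufficient condition of Lemma~\ref{lem:moderate}. For an individual pair $(K,\sigma)$ that is not moderate, one still has to examine the root group $S$ itself.

Our last statement does not use the classification and also covers trees.

\begin{theorem}\label{thm:alg}
Let $G$ be a connected isotropic semisimple group over a complete valued field $K$. The building of a valuation of the root datum of $G(K)$ compatible with $\nu$ is metrically complete if and only if $K$ is spherically complete.
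\end{theorem}

We prove these results type by type, using Theorem~\ref{thm:BT} throughout.

\paragraph{The polygons $\mathcal{T}$, $\mathcal{Q_Q}$, $\mathcal{H}$ and $\mathcal{O}$.}
Here $A$ is itself a root group. For $\mathcal{Q_Q}$ and $\mathcal{H}$ the other root group is the space listed in the table. The remaining assertions are in \cite[Thm.~3.2]{MSSS}.

\paragraph{The quadrangles $\mathcal{Q_E}(K,L_0,q)$.}
One root group is $L_0$, valued by $\nu\circ q$, and the polar form of $q$ is non-degenerate. If $X$ is complete, then $K$ is spherically complete by Corollary~\ref{cor:quad}. The converse is in \cite[Thm.~3.2]{MSSS}.

\paragraph{The quadrangles $\mathcal{Q_F}(K,L_0,q)$.}
The root groups are anisotropic quadratic spaces $(L_0,q)$ over $K$ and $(\hat L_0,\hat q)$ over $F$, valued by $\nu\circ q$ and $\nu\circ\hat q$. In both, the radical of the polar form has codimension 4. Up to scalar factors, $q$ maps the first radical isomorphically onto the additive group of $F$, and $\hat q$ maps the second onto that of $K^2$ (\cite[\S14]{Tit-Wei:02}). So the radicals have the same balls as $F$ and $K$ respectively. They are closed by Corollary~\ref{cor:quad}; in particular $F$ is complete.

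If $X$ is complete, then Corollary~\ref{cor:quad} shows that $K$ and $F$ are spherically complete. Conversely, if $K$ and $F$ are spherically complete, then so are the two radicals and the two 4-dimensional quotients. Hence $X$ is complete by Lemma~\ref{lem:quot}(2).

Now let only $K$ be assumed spherically complete. If $[K:F]$ is finite, then $F$ is spherically complete by Lemma~\ref{lem:normed}(2). If $[F:K^2]$ is finite, the same follows from Lemma~\ref{lem:normed}(1) over the spherically complete field $K^2$.

\paragraph{The quadrangles $\mathcal{Q_D}(K,K_0,L_0)$.}
The root groups are the subgroups $K_0$ and $L_0$ of $K$. They are complete and stable under multiplication by $K^2$, so they are normed spaces over its completion $A^2$. This field is spherically complete if and only if $A$ is. The positive assertions of Theorems~\ref{thm:forwards} and~\ref{thm:converse} now follow from Lemma~\ref{lem:normed}.

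For the counterexample take independent variables $a_n,b_n$ ($n\geq1$), and put
\begin{align*}
k&=\mathbb{F}_2(a_1,b_1,a_2,b_2,\dots),&l&=k^2(b_1,b_2,\dots),\\
k_0&=l+\textstyle\sum_nla_n,&l_0&=k^2+\textstyle\sum_nk^2b_n.
\end{align*}
Let $K_0$ and $L_0$ consist of the series in $k((t^\Q))$ with all coefficients in $k_0$ and $l_0$ respectively. Both are spherically complete. Let $K$ and $L$ be the rings they generate. These contain all squares of $k((t^\Q))$, so they are fields. As $K_0^2L_0\subseteq L_0$ and $L_0K_0\subseteq K_0$, the triple $(K,K_0,L_0)$ is an indifferent set. For this type any valuation of $K$ gives a valuation of the root datum (\cite{Tit:86}, \cite[\S20]{Wei:09}). The resulting building is complete.

For each element of $K$ there is a $d$ such that all its coefficients lie in the $l$-span of the square-free monomials in the $a_n$ of degree at most $d$. The square-free monomials are linearly independent over $l$. So no element of $K$ agrees in all negative degrees with
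$$\sum_{n\geq1}a_1a_2\cdots a_n\,t^{-1/n},$$
and then neither does any element of the closure of $K$. The partial sums of this series lie in $K$, so the completion of $K$ is not spherically complete. The same argument, with $b_n$ and $k^2$ in place of $a_n$ and $l$, applies to $L$.

\paragraph{The quadrangles $\mathcal{Q_I}$ and $\mathcal{Q_P}$.}
As $K$ is a root group, Theorem~\ref{thm:forwards} holds. The other root group is
$$S=\{(v,t)\in L_0\times K\mid q(v)-t\in K_0\},$$
with $(v,t)(v',t')=(v+v',t+t'+f(v',v))$ and $\omega(v,t)=\nu(t)$. Here $f$ is the skew-Hermitian form of $q$, and $f(v,v)=t-t^\sigma$ for $(v,t)\in S$ (\cite[\S11]{Tit-Wei:02}). We identify $K_\sigma\subseteq K_0$ with central subgroups of $S$, and write $N$ for the closure of $K_\sigma$ in $S$.

The commutator of $(v,t)$ and $(v',t')$ is, up to sign, the trace of $f(v',v)$. So $S/K_\sigma$ is abelian. The maps $(v,t)\odot a=(va,a^\sigma ta)$ are endomorphisms of $S$ that preserve $K_\sigma$ and add $2\nu(a)$ to $\omega$. Moreover, $(v,t)\odot(a+b)$ differs from the product of $(v,t)\odot a$ and $(v,t)\odot b$ by the trace of $a^\sigma tb$. Hence $S/K_\sigma$ is a vector space over $K$, with subspace $K_0/K_\sigma$ and quotient $L_0$, and $W=S/N$ is a normed space as claimed.

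Let $K$ be spherically complete and $(K,\sigma)$ moderate. Since $S$ is complete, $N$ is isometric to the completion of $K_\sigma$, which is spherically complete by Proposition~\ref{prop:traces}. By Lemma~\ref{lem:quot}, $S$ is spherically complete if and only if $W$ is. This holds if $W$ is finite-dimensional. If $(*)$ holds, then $K_0$ is spherically complete by Proposition~\ref{prop:traces}, and $S/K_0$ is a finite-dimensional normed space. So $S$, and with it $W$, is again spherically complete. Theorems~\ref{thm:forwards} and~\ref{thm:converse} are now proved.

In Theorem~\ref{thm:sharp}, the second condition implies the first by Lemma~\ref{lem:moderate} and Theorem~\ref{thm:converse}. Suppose that the second condition fails. Take $K$, $\sigma$ and $\xi$ from Proposition~\ref{prop:example}, and put $K_0=K_\sigma$. By \cite[\S10.1]{Bru-Tit:72}, a $\sigma$-invariant valuation of $K$ gives a valuation of the root datum of the unitary group with anisotropic kernel $L_0$ and any given Witt index, provided that
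\begin{equation}\label{eq:compat}
2\nu(f(v,v'))\geq\nu(t)+\nu(t')\quad\text{for all }(v,t),(v',t')\in S.
\end{equation}
The dimension of the building is the Witt index.

For $L_0=0$, condition~\eqref{eq:compat} is trivial and $W=0$. The root group $K_0$ is complete but not spherically complete, so the building is not complete.

Next let $L_0=K$, with $q(v)=v^\sigma\xi v$ and $f(v,v')=v^\sigma(\xi-\xi^\sigma)v'$. This form is anisotropic because $\xi\notin K_0$. For $(v,t)\in S$ we have
$$\nu(t)\leq\nu(t-t^\sigma)=2\nu(v)+\nu(\xi-\xi^\sigma),$$
which gives~\eqref{eq:compat}. The space $W=S/K_0$ is 1-dimensional, so $S$ is complete by Lemma~\ref{lem:quot}. The choice of $\xi$ gives $\nu(q(v)+s)=\min(\nu(q(v)),\nu(s))$ for all $s\in K_0$. Hence a ball of $S$ with center in $K_0$ that contains $(v,t)$ also contains the element $t-q(v)$ of $K_0$. If $S$ were spherically complete, then $K_0$ would be so too. Thus this building is not complete either, which proves Theorem~\ref{thm:sharp}.

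\paragraph{Semisimple groups.}
We prove Theorem~\ref{thm:alg}, using the structure theory of \cite{Bor-Tit:65}. Let $T$ be a maximal split torus, $U_\alpha$ the groups of $K$-points of the root groups, and $(\phi_\alpha)$ the valuation. Compatibility with $\nu$ implies that conjugation by $s\in T(K)$ adds $\nu(\alpha(s))$ to $\phi_\alpha$. Equivalently, $s$ acts on the apartment by a translation on which $\alpha$ takes the value $-\nu(\alpha(s))$.

Let $\alpha$ be a root such that $2\alpha$ is not a root. Then $U_\alpha$ is a non-zero finite-dimensional vector space on which $T$ acts through $\alpha$. For $0\neq v\in U_\alpha$ let $m(v)=v'vv''$ be the unique element of $U_{-\alpha}vU_{-\alpha}$ that normalizes $T$. It acts on the apartment as the reflection in the wall $\alpha+\phi_\alpha(v)=0$ (\cite[\S6.2]{Bru-Tit:72}). Let $\lambda\in K^\times$. Conjugating by $\alpha^\vee(\sqrt\lambda)$ over an algebraic closure gives
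$$(\lambda^{-1}v')(\lambda v)(\lambda^{-1}v'')=\alpha^\vee(\lambda)m(v),$$
so $m(\lambda v)m(v)^{-1}=\alpha^\vee(\lambda)$. Comparing the translations on the two sides, we find $\phi_\alpha(\lambda v)=\phi_\alpha(v)+\nu(\lambda)$. Thus $U_\alpha$ is a normed space. By Lemma~\ref{lem:normed} it is complete, and it is spherically complete if and only if $K$ is.

If $2\alpha$ is a root, then $U_{2\alpha}$ is complete for $\phi_{2\alpha}=2\phi_\alpha$, hence closed in $U_\alpha$. The quotient is a finite-dimensional vector space on which $(2\alpha)^\vee(\lambda)$ acts as multiplication by $\lambda$, so it is a normed space. By Lemmas~\ref{lem:quot} and~\ref{lem:normed}, $U_\alpha$ is complete, and it is spherically complete if $K$ is. Theorem~\ref{thm:alg} now follows from Theorem~\ref{thm:BT}.

\end{document}
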